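\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\square$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newcommand{\af}{{\bf A}}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\nn}{{\bf N}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
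\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\begin{center}
{\Large\bf Specialization of unstable motivic homotopy types.}\\
\vskip 4mm
{}
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. A variety over $K$ may have many smooth proper models, and one wants to know what their special fibres have in common. They have the same Chow motive \cite[\S 20.3]{Fu}. If $k$ has characteristic zero they also have the same stable birational type \cite{NS}, birational type \cite{KT} and ${\bf P}^1$-stable homotopy type \cite{Ay1}. The proofs use either duality and push-forwards, or a comparison of models by blow-ups. Both tools fail in the unstable motivic homotopy category, which has no duality and in which a blow-up square need not be a push-out. Voevodsky's comparison of the Nisnevich and cdh theories \cite{Vo} repairs the second defect over a fixed field, at the price of one simplicial suspension. The only specialization theorem known to us for the homotopy types themselves concerns $\pi_0$. It is the specialization of $R$-equivalence \cite{Ko}, \cite{AM}.

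Here we prove that the whole homotopy type specializes. Let $X$ and $Y$ be motivic spaces over $R$. Assume that $Y$ is a colimit of products of smooth proper schemes with split tori and that $Y_k$ is $\af^1$-connected. We construct a map
$$\spe:\Map_{H(K)}(X_K,Y_K)\to \Map_{H(k)}(X_k,Y_k)$$
which respects composition and which is the usual restriction on morphisms defined over $R$ (Theorem \ref{main}). Hence, if two smooth proper $R$-schemes have $\af^1$-connected and $\af^1$-equivalent generic fibres, their special fibres are $\af^1$-equivalent. Without connectedness this holds after one simplicial suspension, and an example shows that the suspension is needed. The theorem also applies to maps into connected motivic spheres and into Grassmannians. The second case shows that vector bundles on a smooth affine $R$-scheme which are isomorphic on the generic fibre are isomorphic on the special fibre.

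These results are unconditional if $k$ has characteristic zero. In positive characteristic they are conditional: we assume that $k$ is perfect and admits embedded local uniformization (Definition \ref{lu}). As in \cite{Vo}, the assumption concerns only varieties over $k$. No resolution of schemes over $R$ is used, and $R$ may have mixed characteristic. A formal proof of resolution in positive characteristic is reported in \cite[Remark 2]{PS}. We have not checked that it gives the embedded statement, and we do not use it.

The proof attaches to a connected motivic space $E$ over $k$ a motivic space $\Phi E$ over $K$. Its value on $U$ is the space of sections of a sheaf on the Berkovich space of $U$, whose stalk at a point is the value of $E$ on the graded residue field of that point. The main work is to construct this sheaf and to compute its sections on a disc.

Several ingredients have stable or additive precursors. Punctured neighborhoods built from henselizations are due, for $S^1$-spectra, to Levine \cite{Le}; see also \cite{DDO}. The description of nearby cycles by rigid geometry is due to Ayoub \cite{Ay2}; see \cite{AGV} for general bases and \cite{Pa} for a logarithmic version. Graded residue fields come from \cite{Te} and, in another form, from \cite{HK}. Scholze \cite{Sc} studies ball invariance of sheaves of complexes in the arc topology through the tree of the Berkovich disc. Our discs lie over arbitrary valued fields, and we treat them with the key polynomials of MacLane \cite{Ma} and Vaqui\'e \cite{Va}.

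Section 2 computes $i^*j_*E$ for a divisor with normal crossings. Section 3 uses the answer to evaluate $E$ on log rings. The sheaf is defined in Section 4 and computed on discs in Section 5. Section 6 contains the specialization theorem and its corollaries.

\vskip 3mm
\noindent
Throughout, $k$ is perfect and $H(S)$ is the $\infty$-category of $\af^1$-invariant Nisnevich sheaves of spaces on smooth $S$-schemes. A sheaf is connected if its stalks are nonempty and connected. Limits and colimits are homotopy limits and colimits.

\subsection{Connected motivic spaces along a divisor}
We use the following general facts (see \cite{MV} and \cite[Appendix C]{Ho}). Motivic localization $L$ preserves finite products and connected sheaves. Direct images commute with smooth base change. If $S$ is a cofiltered limit of schemes $S_\lambda$ with affine transition maps, the sections of a pull-back over $S$ are the colimit of its sections over the $S_\lambda$; we call this continuity. For a closed embedding $i$ with open complement $j$, the gluing theorem implies that $i_*$ is fully faithful and that its image consists of the $F$ with $j^*F=pt$.

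For $E\in H(k)$ we also write $E$ for its pull-back to any $k$-scheme, and $E(A)$ for its sections over $\Spec A$. We put $E^{\gm}(T)=E(T\times\gm)$. A connected $E$ has a $k$-point, which we use as a base point.

\begin{theorem}[Morel]
\label{morel}
Let $E\in H(k)$ be connected.
\begin{enumerate}
\item The Postnikov truncations $\tau_{\le n}E$ lie in $H(k)$ and have limit $E$.
\item $E^{\gm}$ is connected.
\item A morphism $E\to E'$ in $H(k)$ which is an equivalence on all finitely generated fields over $k$ is an equivalence.
\end{enumerate}
\end{theorem}
For (1) see \cite[Ch.~6]{Mo2} or \cite[\S 2.1]{ABH}, and for (2) see \cite[Th.~6.13]{Mo2}. By \cite[Lemma 6.1.3]{Mo1}, an object of $H(k)$ whose values on fields are connected is connected. Applying this to $E'$, to the fibre of $E\to E'$ and to the loop spaces of this fibre gives (3).

Let $Y$ be a smooth $k$-scheme and $t$ the coordinate on $\af^1$. Let $p:Y\times\af^1\to Y$ be the projection, $i$ the zero section and $j$ its complement. For a Nisnevich sheaf $G$ on $Sm/(Y\times\af^1)$, let $hG$ be the sheaf on $Sm/Y$ associated with $T\mapsto\colim G(T')$, where $T'$ runs through the \'etale neighborhoods of $T\times 0$ in $T\times\af^1$. Its stalk at a henselian local $T$ is $G(T\{t\})$, where $T\{t\}$ is the henselization of $T\times\af^1$ at the closed point of $T\times 0$. So $h$ preserves colimits and finite limits, and $hi_*=Id$. For $G\in H(Y\times\af^1)$ the canonical map $p_*G\to i^*G$ factors as
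$$p_*G\to hG\to hi_*i^*G=i^*G.$$

\begin{lemma}
\label{hens}
The map $hG\to i^*G$ is a motivic equivalence.
\end{lemma}
\begin{proof}
The map $LhG\to i^*LG$ is defined for all sheaves $G$, and both sides preserve colimits. We may therefore take $G$ to be represented by a scheme $X$ \'etale over $Y\times\af^1\times\af^n$. By Hensel's lemma $hX=X_0\times{\mathfrak a}^n$, where $X_0$ is the fibre over $t=0$ and $\mathfrak a$ is the sheaf with stalks $t\cO(T\{t\})$. The sheaf $\mathfrak a$ is an $\cO$-module, hence $\af^1$-contractible.
\end{proof}

\begin{lemma}
\label{tube}
Let $Q\in H(Y)$ be pointed and let $F=j_*j^*p^*Q$. Assume that $Q$, $p_*F$ and $F$ are connected. Then $p_*F\to i^*F$ is an equivalence and the square
\begin{equation}
\label{tubesq}
\begin{CD}
p^*Q@>>>F\\
@VVV @VVV\\
i_*Q@>>>i_*i^*F
\end{CD}
\end{equation}
is cartesian.
\end{lemma}
\begin{proof}
Consider the diagram
$$
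\begin{CD}
Q@>>>hp^*Q@>>>Q\\
@VVV @VVV @VVV\\
p_*F@>>>hF@>>>i^*F
\end{CD}
$$
whose upper row composes to the identity. The left square is cartesian by Nisnevich descent, and its terms are pointed and connected. So the fibre of $Q\to hp^*Q\times p_*F$ is $\Omega hF$. Since $Q=B\Omega Q$, this identifies the map $\Omega p_*F\to\Omega hF$ with the map of quotients
$$(\Omega Q\times\Omega p_*F)/\Omega Q\to(\Omega hp^*Q\times\Omega p_*F)/\Omega Q.$$
By Lemma \ref{hens} for $p^*\Omega Q$, the map $\Omega Q\to\Omega hp^*Q$ is a motivic equivalence. Quotients and classifying spaces are colimits of finite products. Hence $\Omega p_*F\to\Omega hF$ is a motivic equivalence, and so is $p_*F\to hF$. By Lemma \ref{hens} again, $p_*F\to i^*F$ is a motivic equivalence between local objects. This proves the first assertion.

The outer rectangle is now cartesian. The map $p_*F\to hF$ is an epimorphism because $hF$ is connected, so the right square is cartesian too. Thus (\ref{tubesq}) is cartesian on every $T\{t\}$. The henselization of a smooth $Y\times\af^1$-scheme at a point with $t=0$ has this form. At the remaining points both rows of (\ref{tubesq}) are equivalences.
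\end{proof}

Let $j_r:\gm^r\to\af^r$ be the inclusion.

\begin{lemma}
\label{conn}
If $E\in H(k)$ is connected, then $j_{r*}E$ is connected.
\end{lemma}
\begin{proof}
Let $\cO$ be the henselization of a smooth $k$-scheme at a point, and let $t_1,\dots,t_r$ be part of a regular system of parameters. We must show that $E(\cO[1/t_1\cdots t_r])$ is connected.

Let $r=1$. Since $k$ is perfect, $\cO=\kappa\{t,y_1,\dots,y_n\}$ for a field $\kappa$. A section $s\in E(\cO[1/t])$ is trivial over the fraction field, hence over $\cO[1/tg]$ for some $g\ne0$. After a substitution $y_a\mapsto y_a+t^{N_a}$ we have $g(t,0)\ne0$. By Weierstrass preparation we may then assume that $g$ is a distinguished polynomial in $S[t]$, where $S=\kappa\{y_1,\dots,y_n\}$. Then $S[t]/(tg)=\cO/(tg)$. By Nisnevich descent and continuity, $s$ and the trivial section over $S[t,1/tg]$ glue to a section over $S[t,1/t]$. The space $E(S[t,1/t])=E^{\gm}(S)$ is connected by Theorem \ref{morel}(2). So $s$ is trivial.

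Lemma \ref{tube} now applies to $Q=E$. For $r>1$ put $A=\cO[1/t_2\cdots t_r]$. The square (\ref{tubesq}) gives
$$E(A)=E(A[1/t_1])\times_{E^{\gm}(A/t_1)}E(A/t_1).$$
By induction on $r$, applied to $E^{\gm}$, the space $E^{\gm}(A/t_1)$ is connected. Hence $\pi_0E(A)\to\pi_0E(A[1/t_1])$ is onto. Its source is a point by induction.
\end{proof}

\begin{proposition}
\label{nc}
Let $E\in H(k)$ be connected, let $p:\af^{a+b}\to\af^a$ be the projection and let $i$ be its zero section. Then
$$j_{a*}(E^{\gm^b})=p_*j_{a+b\,*}E\to i^*j_{a+b\,*}E$$
is an equivalence.
\end{proposition}
\begin{proof}
For $b=1$ apply Lemma \ref{tube} to $Q=j_{a*}E$. Its hypotheses hold by Lemma \ref{conn} for $E$ and $E^{\gm}$. The general case follows by induction on $b$.
\end{proof}

\subsection{Log rings}
In this section $E\in H(k)$ is connected. A {\em log ring} $(B,M)$ consists of a $k$-algebra $B$, a cancellative commutative monoid $M$ and a multiplicative map $\alpha:M\to B$. In positive characteristic we require that $M^{gp}$ have no element of order $char(k)$. Put
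$$E(B,M)=\Gamma(\Spec B,\ \alpha^*j_*E),$$
where $j$ is the map $\Spec k[M^{gp}]\to\Spec k[M]$ and $\alpha$ also denotes the map $\Spec B\to\Spec k[M]$. The base change transformations for $j_*$ make this a functor of $(B,M)$. It commutes with filtered colimits by continuity. If $M$ is a group, then $E(B,M)=E(B)$.

Suppose that $B$ is a domain. Let $N=\{m:\alpha(m)\ne0\}$ and
$$\gr(B,M)=B\otimes_{k[N]}k[M^{gp}].$$
Call a morphism of such log rings {\em nondegenerate} if it takes $N$ into $N'$. The diagram
\begin{equation}
\label{zig}
(B,M)\leftarrow(B\otimes_{k[N]}k[M],\,M)\to(\gr(B,M),\,M^{gp})
\end{equation}
is natural for nondegenerate morphisms.

Elements $x_1,\dots,x_a$ of a smooth algebra have {\em normal crossings} if, at each point, those which vanish form part of a regular system of parameters. Call $(B,M)$ {\em standard} if $B$ is a smooth domain and $M=M_0\oplus\nn^a\oplus\nn^b$, where $M_0$ is a group, the generators of $\nn^a$ go to elements with normal crossings, and those of $\nn^b$ go to zero. A filtered colimit of standard log rings along nondegenerate morphisms is {\em ind-standard}.

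\begin{proposition}
\label{gr}
If $(B,M)$ is ind-standard, then (\ref{zig}) induces an equivalence $E(B,M)\simeq E(\gr(B,M))$. In particular, a nondegenerate morphism of ind-standard log rings which is an isomorphism on $\gr$ induces an equivalence on $E$.
\end{proposition}
\begin{proof}
We may assume that $(B,M)$ is standard. The middle ring of (\ref{zig}) is then $B[y_1,\dots,y_b]$, and $\gr(B,M)$ is obtained from it by inverting all the $x$'s and $y$'s. The algebra $k[M_0]$ is a filtered colimit of smooth algebras, so $j_*E$ is the pull-back of $j_{a+b\,*}E$.

Work near a point of $\Spec B$ at which exactly $a'$ of the $x$'s vanish. There $\Spec B[y]$ is smooth over $\af^{a'+b}$, and $\alpha^*j_*E$ is the pull-back of $j_{a'+b\,*}E$. By smooth base change it is the direct image of $E$ from $\Spec\gr(B,M)$. This treats the right arrow. The left arrow is treated by Proposition \ref{nc}, pulled back along the smooth map to $\af^{a'}$.
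\end{proof}

We need two families of examples. Both use Perron's lemma (see \cite{Za}): finitely many positive elements of an ordered abelian group lie in the monoid generated by a set of linearly independent positive elements.

Call $(B,M)$ {\em normed} if the following conditions hold. The ring $B$ is a field or a localization of a polynomial ring $\kappa[\xi]$ over a field. There are a group $P$ and a homomorphism $|\cdot|:P\to{\bf R}_{>0}$ such that $M=\{m:|m|\le1\}$. Finally, $\alpha(m)=0$ if $|m|<1$.

\begin{lemma}
\label{normed}
Let $(B,M)$ be normed, and let $x\in B$ be zero or a generator of a maximal ideal. Send the generator of $\nn$ to $x$. Then the four terms of
$$
\begin{CD}
(B,M)@>>>(B,M\oplus\nn)\\
@VVV @VVV\\
(B/x,M)@>>>(B/x,M\oplus\nn)
\end{CD}
$$
are ind-standard, and $E$ takes this square to a cartesian one.
\end{lemma}
\begin{proof}
By Perron's lemma, $M$ is a filtered union of monoids $M_0\oplus\nn^b$, where $M_0$ is a finitely generated group and the generators of $\nn^b$ have norm $<1$. Since $k$ is perfect, $B$ is a filtered union of smooth subalgebras. If $x\ne0$ they can be chosen so that $x$ defines a smooth divisor. Indeed, $x$ is a unit times an irreducible polynomial in $\xi$, and such a polynomial defines a field over every subfield of $\kappa$ containing its coefficients. This proves the first assertion.

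The second is trivial for $x=0$. Otherwise we may assume that $B$ and $B/x$ are smooth and that $M=M_0\oplus\nn^b$. Let $E'=E^{\gm^b}$. By Proposition \ref{nc}, the sheaves $\alpha^*j_*E$ of the upper row are the pull-backs of $E'\to j_{1*}E'$ along $x:\Spec B\to\af^1$. Our square is therefore the square of global sections of the pull-back of (\ref{tubesq}) for $Q=E'$. Near $x=0$ this pull-back is cartesian because $x$ is smooth there. Away from $x=0$ its rows are equivalences.
\end{proof}

\begin{definition}
\label{lu}
The field $k$ admits embedded local uniformization if the following holds. For every valuation ring $V\supset k$ and every finite subset of $V-0$, there are a smooth $k$-subalgebra $B\subset V$ and elements $x_1,\dots,x_a\in B$ with normal crossings such that each member of the subset is a unit of $B$ times a monomial in the $x$'s.
\end{definition}
Fields of characteristic zero have this property by \cite{Hi}. {\em From now on we assume that $k$ has it.} It enters only through the next lemma.

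Let $F$ be a field with a non-archimedean absolute value whose residue field $\tilde F$ contains $k$. Let
$$\gr F=\bigoplus_{r>0}\{|f|\le r\}/\{|f|<r\}.$$
This is a graded field, that is, its nonzero homogeneous elements are invertible. They form a group $P$. For a valuation ring $V\supset k$ of $\tilde F$ put
$$M_V=(V-0)\cup\{m\in P:|m|<1\}.$$
Let $\alpha:M_V\to V$ be the inclusion on the first part and zero on the second.

\begin{lemma}
\label{val}
The log ring $(V,M_V)$ is ind-standard and $\gr(V,M_V)=\gr F$. Hence $E(V,M_V)\to E(\tilde F,M_{\tilde F})\simeq E(\gr F)$ is an equivalence.
\end{lemma}
\begin{proof}
The formula for $\gr$ is clear. We show that the standard log subrings of the form $(B,B^\times\oplus\nn^a\oplus\nn^b)$ are a directed family with union $(V,M_V)$. It is enough to place any finite subset of $M_V$ in one of them.

Let $m_1,\dots,m_n$ be its members of norm $<1$. By Perron's lemma there are $y_1,\dots,y_b\in P$, with multiplicatively independent norms $<1$, such that $m_e$ is $c_e\in\tilde F^\times$ times a nonconstant monomial in the $y$'s. Choose $d\in V-0$ with $dc_e\in V$ for all $e$. After dividing each $y$ by $d$ we have $c_e\in V$. Apply Definition \ref{lu} to the $c_e$ and the remaining members of the subset. After a localization of $B$ we may assume that all the $x$'s vanish at the center of $V$. Then $B^\times$, the $x$'s and the $y$'s generate a submonoid $B^\times\oplus\nn^a\oplus\nn^b$ of $M_V$ which contains the subset.
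\end{proof}

\subsection{Sheaves on rigid analytic spaces}
In this section and the next, $R$ is complete with uniformizer $\pi$, and $E\in H(k)$ is connected and truncated. A rigid space is an adic space locally of finite type over $K$; see \cite{Hu}, \cite{FK}. It carries the sheaf of log rings
$$\Lambda=\big(\cO^+/\cO^{\circ\circ},\ (\cO^+\cap\cO^\times)/(1+\cO^{\circ\circ})\big),$$
where $\cO^{\circ\circ}$ is the sheaf of topologically nilpotent functions. These are log rings over $k$ even if $R$ has mixed characteristic.

Let $\cE$ be the hypercomplete sheaf associated with $U\mapsto E(\Lambda(U))$, on the site of rigid spaces and open coverings. Let $v$ be a point of a rigid space, $x$ its rank one generization and $\cH(x)$ the completed residue field. The point $v$ determines a valuation ring $V$ of the residue field of $\cH(x)$, and $\Lambda_v=(V,M_V)$. Lemma \ref{val} gives
\begin{equation}
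\label{over}
\cE_v\simeq\cE_x\simeq E(\gr\cH(x)).
\end{equation}
In particular $\cE$ is truncated. So are all the sheaves derived from it below, and their equivalences can be tested on stalks.

We recall two facts about sections over subsets. On a spectral space, the sections over a cofiltered intersection of quasi-compact open sets are the colimit of the sections over these sets. On a compact Hausdorff space, sections over closed subsets take cofiltered intersections to colimits and unions of two subsets to fibre products, and proper base change holds \cite[\S 7.3]{Lu}.

Let $U$ be quasi-compact and separated. Its rank one points form the compact Hausdorff Berkovich space $[U]$, and generization defines a continuous map $q:U\to[U]$. The preimage of a closed set is an intersection of quasi-compact open sets. Put $\cF=q_*\cE$.

\begin{lemma}
\label{berk}
The stalk of $\cF$ at $x$ is $E(\gr\cH(x))$. If $Y\subset U$ is an intersection of quasi-compact open sets, then $\Gamma(q(Y),\cF)\to\Gamma(Y,\cE)$ is an equivalence.
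\end{lemma}
\begin{proof}
Let $x\in q(Y)$. Taking the colimit over closed neighborhoods of $x$, we see that the stalk of $q_*(\cE|_Y)$ at $x$ is $\Gamma(Y\cap q^{-1}(x),\cE)$. The space $Y\cap q^{-1}(x)$ has generic point $x$. By (\ref{over}), the restriction of $\cE$ to it is the direct image of $\cE_x$. So the stalk is $\cE_x$. The case $Y=U$ gives the first assertion. It follows that $\cF|_{q(Y)}\to q_*(\cE|_Y)$ is an equivalence on stalks.
\end{proof}

For $Y$ as in the lemma, $\Gamma(Y,\Lambda)$ is a filtered colimit of log rings $\Lambda(U')$ with $U'\supset Y$ open. So a morphism of log rings $\Lambda_0\to\Gamma(Y,\Lambda)$ induces a map
\begin{equation}
\label{cmp}
E(\Lambda_0)\to\Gamma(Y,\cE)\simeq\Gamma(q(Y),\cF),
\end{equation}
which is natural in $\Lambda_0$ and $Y$.

\subsection{The closed disc}
Let ${\bf B}$ be the closed unit disc with coordinate $z$, and let ${\bf S}\subset{\bf B}$ be the circle $|z|=1$.

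\begin{proposition}
\label{ball}
For every rigid space $U$ the maps
$$\cE(U)\to\cE(U\times{\bf B}),\qquad\cE(U\times\gm^{an})\to\cE(U\times{\bf S})$$
are equivalences.
\end{proposition}

The proof occupies this section. We may assume that $U$ is affinoid. Fix $x\in[U]$, and let $F\subset\cH(x)$ be the fraction field of the image of $\cO(U)$. The fibre $D$ of $[U\times{\bf B}]$ over $x$ is the set of multiplicative seminorms on $F[z]$ which extend the absolute value of $F$ and satisfy $|z|\le1$.

For $y\in D$ let $\gr_y$ be the graded ring of $F[z]$ with respect to $y$, and write $\tilde f$ for the class of $f$ in degree $|f|_y$. This ring is a domain whose graded fraction field is $\gr\cH(y)$. Write $w\le y$ if $|f|_w\le|f|_y$ for all $f$. In this case there is a homomorphism $\gr_y\to\gr_w$. Its kernel $\fp(w)$ is a homogeneous prime, which is zero only for $w=y$.

The next two lemmas belong to the theory of \cite{Ma} and \cite{Va}. We include their short proofs.

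\begin{lemma}
\label{key1}
The homogeneous units of $\gr_y$ span a graded field $G_y$. Either $\gr_y=G_y$, or $\gr_y$ is a polynomial ring over $G_y$ on one homogeneous element.
\end{lemma}
\begin{proof}
A nonzero homogeneous element which is integral over $\gr F$ is a unit. Conversely, let $\tilde f$ be a unit and extend $y$ to $\bar F[z]$. Every linear factor $z-a$ of $f$ has invertible class. If this class were transcendental over $\gr\bar F$, the graded ring of $\bar F[z]$ would be the polynomial ring on it, which is impossible. So $\tilde f$ is integral over $\gr F$. Sums of integral elements are integral, which gives the first assertion.

Suppose that $\gr_y\ne G_y$. Then $y$ is a norm. Choose $\phi$ of least degree with $\tilde\phi\notin G_y$. Then $\tilde\phi$ is transcendental over $G_y$. Hence no cancellation occurs in an expansion $\sum a_n\phi^n$ with $\deg a_n<\deg\phi$, and $\gr_y=G_y[\tilde\phi]$.
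\end{proof}

In particular, the quotient of $\gr_y$ by a nonzero homogeneous prime is a graded field.

\begin{lemma}
\label{key2}
Let $\fp\ne0$ be a homogeneous prime of $\gr_y$, let $G=\gr_y/\fp$, and let $\phi$ be a monic polynomial of least degree with $\tilde\phi\in\fp$. Then $\fp=(\tilde\phi)$. For $0\le s<|\phi|_y$ there is a point $y_s$ with $|\phi|_{y_s}=s$ such that
$$\{w\le y:|\phi|_w\le s\}=\{w\le y_s\}.$$
One has $\gr_{y_0}=G$, and for $s>0$ the ring $\gr_{y_s}$ is the polynomial ring over $G$ on the class of $\phi$.
\end{lemma}
\begin{proof}
Call a polynomial short if its degree is less than $\deg\phi$. If $f=g\phi+c$ with $c$ short, then $|f|_y=\max(|g\phi|_y,|c|_y)$, since otherwise $\tilde c$ would lie in $\fp$. If $|c|_y<|f|_y$, then $\tilde\phi$ divides $\tilde f$. Otherwise $\tilde f\equiv\tilde c\not\equiv0$ modulo $\fp$. Thus $\fp=(\tilde\phi)$, and the graded group of short polynomials maps isomorphically onto $G$. Moreover $|\sum a_n\phi^n|_y=\max|a_n\phi^n|_y$ for short $a_n$.

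Define $|\sum a_n\phi^n|_{y_s}=\max|a_n|_ys^n$. For nonzero short $a,b$ we have $ab=g\phi+c$ with $g$ and $c$ short, $|g|_ys<|ab|_y=|c|_y$, and $\tilde c\equiv\tilde a\tilde b$ modulo $\fp$. So $y_s$ is submultiplicative and has the stated graded ring. This ring is a domain, so $y_s$ is multiplicative. The equality of sets follows from the two formulas for the norms and the ultrametric inequality.
\end{proof}

We now define closed subsets $Z\subset D$, called {\em cells}. Each has a largest point $y$ and a graded ring $A_Z$.
\begin{description}
\item[Full cells.] Here $Z=\{w\le y\}$ and $A_Z=G_y$.
\item[Punctured cells.] Here $\gr_y=G_y[\theta]$ is a polynomial ring and $\Sigma$ is a multiplicative set of nonzero homogeneous elements which contains $\theta$. We put $Z=\{w\le y:\fp(w)\cap\Sigma=\emptyset\}$ and $A_Z=\Sigma^{-1}\gr_y$.
\end{description}
Every homogeneous prime is some $\fp(w)$ by Lemma \ref{key2}, so $Z$ determines $A_Z$. An inclusion $Z'\subset Z$ induces a map $A_Z\to A_{Z'}$. If the largest points coincide, it is an inclusion. If they differ, the image of $\gr_y$ in $\gr_{y'}$ is a graded field, and the map factors through $G_{y'}$. In the second case $Z$ contains the full cell of $y'$.

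\begin{lemma}
\label{chain}
The intersection $Z$ of a chain of cells $Z_\lambda$ is a cell, and $A_Z=\colim A_{Z_\lambda}$.
\end{lemma}
\begin{proof}
This is clear if the largest points $y_\lambda$ are eventually constant. Otherwise let $y$ be their pointwise infimum. By the preceding remarks, $Z$ is the full cell of $y$ and $\colim A_{Z_\lambda}=\colim G_{y_\lambda}$. This graded field injects into $G_y$. If $\tilde f$ is a unit of $\gr_y$, then $|fg-1|_y<1$ for some $g$. The same inequality holds at some $y_\lambda$, so $\tilde f$ comes from $G_{y_\lambda}$.
\end{proof}

Let $\Lambda_Z=(B,M)$, where $B$ is the part of $A_Z$ of degree $1\in{\bf R}_{>0}$ and $M$ is the monoid of homogeneous units of degree $\le1$. Units of degree $<1$ are sent to zero. The degree $1$ part of $G_y[\theta^{\pm1}]$ is a field or a ring of Laurent polynomials over a field. Every nonzero homogeneous component of $A_Z$ contains a unit. It follows that $\Lambda_Z$ is normed and that $\gr\Lambda_Z=A_Z$.

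A homogeneous element of $A_Z$ of degree $r$ is represented by a rational function of absolute value $\le r$ on $Z$. It is unique up to functions of absolute value $<r$ on $Z$, and for a unit its absolute value is identically $r$. Let $Y_Z\subset q^{-1}(Z)$ be the set where the representatives of all elements of $B$ lie in $\cO^+$. It is cut out of $q^{-1}(Z)$ by rational subsets, and it contains all the rank one points of $q^{-1}(Z)$. The representatives define a morphism $\Lambda_Z\to\Gamma(Y_Z,\Lambda)$. By (\ref{cmp}) we get maps
$$c_Z:E(\Lambda_Z)\to\Gamma(Z,\cF),$$
natural for inclusions of cells.

Call $Z$ {\em terminal} if $A_Z=\gr\cH(y)$. Then $Z=\{y\}$, and $c_Z$ is an equivalence by Lemma \ref{berk}. A cell which is not terminal can be mapped to an interval as follows.

If $Z$ is full, write $\gr_y=G_y[\theta]$ and apply Lemma \ref{key2} to $\fp=(\theta)$. Let $\psi$ be a nonzero constant multiple of $\phi$ with $|\psi|_y<1$, and put $\bar\psi=0\in B$.

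If $Z$ is punctured, apply Lemma \ref{key2} to a nonzero homogeneous prime $\fp$ disjoint from $\Sigma$. Let $\psi=\phi/u$, where $u$ represents a unit of $A_Z$ of degree $|\phi|_y$, and let $\bar\psi\in B$ be the class of $\psi$. Since $A_Z/\bar\psi=G$, the element $\bar\psi$ generates a maximal ideal of $B$.

In both cases let $\rho=|\psi|/|\psi|_y:Z\to[0,1]$. For a closed interval $I\subset[0,1]$, possibly a point, put $Z_I=\rho^{-1}(I)$ and $\Lambda_I=(B_I,M_I)$, where
$$B_I=\begin{cases}B&1\in I\\ B/\bar\psi&1\notin I\end{cases}\qquad\quad
M_I=\begin{cases}M&0\in I\\ M\oplus\nn&0\notin I\end{cases}$$
and the generator of $\nn$ goes to $\bar\psi$. Sending this generator to the function $\psi$ gives a morphism from $\Lambda_I$ to the sections of $\Lambda$ over $Y_Z\cap q^{-1}(Z_I)$. We obtain maps
$$c_I:E(\Lambda_I)\to\Gamma(Z_I,\cF),$$
natural in $I$, with $c_{[0,1]}=c_Z$.

\begin{lemma}
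\label{split}
\begin{enumerate}
\item For $r\in[0,1]$ the fibre $Z_r$ is a cell strictly contained in $Z$, and $c_{\{r\}}$ is the composite of $c_{Z_r}$ with an equivalence.
\item The source and the target of $c_I$ take decreasing intersections of intervals to colimits. They take the subdivision of an interval at an interior point to a cartesian square.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibre $Z_1$ is the punctured cell obtained by inverting $\tilde\phi$. Its ring is $G_y[\tilde\psi^{\pm1}]$ if $Z$ is full and $A_Z[1/\bar\psi]$ if $Z$ is punctured. By Lemma \ref{key2}, for $0<r<1$ the fibre $Z_r$ is a punctured cell with ring $G[\tilde\psi^{\pm1}]$, and $Z_0=\{y_0\}$ is a full cell with ring $G$. In every case the evident morphism $\Lambda_{\{r\}}\to\Lambda_{Z_r}$ is nondegenerate and is an isomorphism on $\gr$. So (1) follows from Lemma \ref{normed} and Proposition \ref{gr}.

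For the target, (2) is a general property of sheaves on compact spaces. For the source, the assertion about intersections is clear. The square attached to a subdivision of $[0,1]$ is the one in Lemma \ref{normed}. For any other interval, two parallel arrows of the square are identities.
\end{proof}

\begin{lemma}
\label{cells}
The map $c_Z$ is an equivalence for every cell $Z$.
\end{lemma}
\begin{proof}
Since $E$ is truncated, there is an $n$ such that all the maps $c_Z$ have $n$-truncated fibres. We show that if $n\ge-1$, then the same holds for $n-1$.

Consider a lifting problem for $c_Z$ against $S^n\to pt$, where $S^{-1}=\emptyset$. It restricts to a problem on every subcell, and each of these has an empty or contractible space of solutions. We have to show that a solution exists. Suppose not. Spaces of solutions commute with filtered colimits. So by Lemma \ref{chain} and Zorn's lemma, we may assume that the problem is solvable on every cell strictly contained in $Z$.

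The cell $Z$ is not terminal, so Lemma \ref{split} applies. By its first part, the space of solutions for $c_{\{r\}}$ is contractible for every $r$. By its second part, if the problem is unsolvable on an interval, then it is unsolvable on one of its halves. Repeated bisection and passage to the colimit give a point $r$ at which it is unsolvable. This is a contradiction.
\end{proof}

We can now prove Proposition \ref{ball}. The fibre $D$ is the full cell of the Gauss norm, and $\Lambda_D$ is the stalk of $\Lambda$ at $x$. By proper base change, $c_D$ is the stalk at $x$ of the map from $\cF$ on $[U]$ to the direct image of $\cF$ from $[U\times{\bf B}]$. Lemma \ref{cells} therefore gives the first equivalence.

For the second, take $Z=D$ and $\phi=z$, so that $\rho=|z|$. If $0\notin I$, the map from the constant sheaf $E(\Lambda_I)$ on $I$ to $\rho_*\cF$ is an equivalence on stalks, by Lemmas \ref{split} and \ref{cells}. So $\cF$ has the same sections on $Z_I$ and on $Z_r$ for $r\in I$. By proper base change, $\cE$ has the same sections on $U\times\{|\pi|^{2m}\le|z|\le1\}$ and on $U\times\{|z|=|\pi|^m\}$. It remains to divide $z$ by $\pi^m$ and to take the limit over $m$.\hfill$\square$

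\subsection{The specialization theorem}
We keep $R$ complete until Theorem \ref{main}. For an arbitrary connected $E\in H(k)$, let $\cE$ be the limit of the sheaves attached to the $\tau_{\le n}E$. Proposition \ref{ball} remains true. For a smooth $K$-scheme $U$ put
$$\Phi E(U)=\cE(U^{an}).$$

\begin{lemma}
\label{phi}
The presheaf $\Phi E$ belongs to $H(K)$.
\end{lemma}
\begin{proof}
The analytic affine line is an increasing union of closed discs, so $\Phi E$ is $\af^1$-invariant by Proposition \ref{ball}. The local rings of $U^{an}$ are henselian. Hence the analytification of a Nisnevich covering has a section near every point. Since analytification preserves fibre products, $\Phi E$ satisfies Nisnevich descent.
\end{proof}

For a smooth separated $R$-scheme $T$ of finite type, let $T_\eta\subset T_K^{an}$ be the generic fibre of its $\pi$-adic completion. Let $i$ and $j$ be the embeddings of the closed and the generic point of $\Spec R$.

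\begin{proposition}
\label{smooth}
There is an equivalence $E(T_k\times\gm)\simeq\cE(T_\eta)$, natural in $T$ and $E$.
\end{proposition}
\begin{proof}
By Theorem \ref{morel}(1) we may assume that $E$ is truncated. The presheaf $N(T)=\cE(T_\eta)$ is $\af^1$-invariant by Proposition \ref{ball}.

Consider an upper distinguished square in the sense of \cite{Vo}, given by an open subscheme $W\subset T$ and an \'etale map $T'\to T$. Take the direct images on $[T_\eta]$ of the four sheaves $\cF$. By proper base change, their stalks at $x$ are products of stalks over the finite fibres. If $x\in[W_\eta]$, the two maps induced by the open embeddings are equivalences at $x$. If $x\notin[W_\eta]$, the two terms over $W$ have contractible stalks. In this case Hensel's lemma shows that $x$ has exactly one preimage $x'$ in $[T'_\eta]$ and that $\cH(x')=\cH(x)$. By Lemma \ref{berk}, the square of stalks is cartesian in both cases. Thus $N\in H(R)$.

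We have $j^*N=pt$, so $N=i_*E'$ for some $E'\in H(k)$. For affine $T$ consider the morphism
\begin{equation}
\label{chart}
(\cO(T_k),\nn)\to\Lambda(T_\eta)
\end{equation}
which takes the generator of $\nn$ to $\pi$. By Proposition \ref{nc}, the value of $E$ on its source is $E^{\gm}(T_k)$. We obtain a map $i_*E^{\gm}\to N$, that is, a map $E^{\gm}\to E'$.

By Theorem \ref{morel}(3) it suffices to test this map on a finitely generated field $F$. Choose $T$ such that $T_k$ is integral with function field $F$. The sets $[W_\eta]$, for open $W\subset T$ meeting $T_k$, intersect in a single point $x$, and $\Lambda_x=(F,F^\times\oplus\nn)$. By Lemma \ref{berk} our map is $E(F,\nn)\to E(F,F^\times\oplus\nn)$. This is an equivalence by Proposition \ref{gr}.
\end{proof}

Restriction from $T_K^{an}$ to $T_\eta$ now gives a morphism $j_*\Phi E\to i_*E^{\gm}$ in $H(R)$. For $X\in H(R)$ write $X_K=j^*X$ and $X_k=i^*X$. We obtain a map
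$$\sigma:\Map(X_K,\Phi E)\to\Map(X_k\times\gm,E),$$
natural in $X$ and $E$.

\begin{definition}
An object of $H(R)$ is good if it lies in the full subcategory generated under colimits by the schemes $P\times\gm^n$, where $P$ is smooth and proper over $R$ and $n\ge0$.
\end{definition}
Smooth proper schemes, their suspensions, the motivic spheres and the infinite Grassmannians are good.

\begin{lemma}
\label{good}
If $X$ is good, then $\sigma$ is an equivalence.
\end{lemma}
\begin{proof}
Both sides take colimits in $X$ to limits, so we may take $X=P\times\gm^n$. Then $X_\eta=P_K^{an}\times{\bf S}^n$. Apply the second part of Proposition \ref{ball} $n$ times.
\end{proof}

\begin{lemma}
\label{mu}
There is a morphism $\mu:\Phi(E^{\gm})\to\Phi E$ which corresponds under $\sigma$ to restriction along the diagonal $\gm\to\gm\times\gm$.
\end{lemma}
\begin{proof}
Each log ring $\Lambda(U)=(B,M)$ has the distinguished element $\pi\in M$, which defines a map $\Spec k[M^{gp}]\to\gm$. Evaluation at the tautological point is a morphism $E^{\gm}\to E$ in $H(\gm)$. Pulling it back gives a natural map $E^{\gm}(B,M)\to E(B,M)$. On the source of (\ref{chart}) this is restriction along the diagonal, since the equivalence of Proposition \ref{nc} is induced by the natural transformation $p_*\to i^*$. This defines $\mu$ for truncated $E$. In general, compose with $\tau_{\le n}(E^{\gm})\to(\tau_{\le n}E)^{\gm}$ and take the limit.
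\end{proof}

\begin{theorem}
\label{main}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Assume that $k$ has characteristic zero or, more generally, that it is perfect and admits embedded local uniformization. Let $Y\in H(R)$ be good, with $Y_k$ connected. Then there is a map
$$\spe:\Map_{H(K)}(X_K,Y_K)\to\Map_{H(k)}(X_k,Y_k),$$
natural in $X\in H(R)$, with the following properties.
\begin{enumerate}
\item For $f:X\to Y$ in $H(R)$ one has $\spe(f_K)\simeq f_k$.
\item If $Z$ is also good with $Z_k$ connected, then $\spe(gf)\simeq\spe(g)\spe(f)$ for all $f:X_K\to Y_K$ and $g:Y_K\to Z_K$.
\end{enumerate}
In particular, $\spe$ takes equivalences $Y_K\to Z_K$ to equivalences $Y_k\to Z_k$.
\end{theorem}
\begin{proof}
Base change to the completion preserves good objects, so we may assume that $R$ is complete. By Lemma \ref{good} there is a morphism $u_Y:Y_K\to\Phi(Y_k)$ such that $\sigma(u_Y)$ is the projection $Y_k\times\gm\to Y_k$. For $f:X_K\to Y_K$ put
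$$s(f)=\sigma(u_Yf):X_k\times\gm\to Y_k,$$
and let $\spe(f)$ be the restriction of $s(f)$ to $X_k\times1$. Naturality and (1) follow from the naturality of $\sigma$.

To prove (2), let $\hat g:Y_k\to(Z_k)^{\gm}$ be adjoint to $s(g)$, and let
$$w=\mu\circ\Phi(\hat g):\Phi(Y_k)\to\Phi(Z_k).$$
By Lemma \ref{mu}, for every $X$ and every $a:X_K\to\Phi(Y_k)$ we have
$$\sigma(wa)\simeq s(g)\circ(\sigma(a),pr_{\gm}).$$
Take first $X=Y$ and $a=u_Y$. We get $\sigma(wu_Y)\simeq s(g)=\sigma(u_Zg)$, so $wu_Y\simeq u_Zg$ by Lemma \ref{good}. Now take $a=u_Yf$. We get
$$s(gf)=\sigma(u_Zgf)\simeq\sigma(wu_Yf)\simeq s(g)\circ(s(f),pr_{\gm}).$$
Restriction to $1\in\gm$ gives (2). The last assertion follows from (1) and (2).
\end{proof}

\begin{cor}
\label{types}
Let $R$ be as in Theorem \ref{main}. Let $X$ and $Y$ be smooth proper $R$-schemes such that $X_K\simeq Y_K$ in $H(K)$. Then $\Sigma^1_s(X_{k+})\simeq\Sigma^1_s(Y_{k+})$. If $X_K$ is $\af^1$-connected, then $X_k\simeq Y_k$ in $H(k)$.
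\end{cor}
\begin{proof}
The simplicial suspensions are good and have connected special fibres, so the theorem gives the first assertion. For the second we need to know that $X_k$ and $Y_k$ are $\af^1$-connected.

A smooth proper variety is $\af^1$-connected if and only if it has exactly one $R$-equivalence class over every finitely generated separable extension \cite[\S 2.4]{AM}. Given such an extension $F/k$, choose a complete discrete valuation ring dominating $R$ with residue field $F$, and let $K'$ be its fraction field. The variety $X_{K'}$ is $\af^1$-connected, so $X(K')$ is a single class. The reduction map $X(K')\to X(F)$ is onto by Hensel's lemma, and it respects $R$-equivalence \cite{Ko}. So $X(F)$ is a single class. The same argument applies to $Y$.
\end{proof}

For instance, in characteristic zero every smooth isotrivial degeneration of an $\af^1$-connected smooth proper variety has the $\af^1$-homotopy type of that variety.

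\begin{example}\rm
The connectedness assumption cannot be dropped. Let $R={\bf C}[[\pi]]$, and let $A$ be a complex abelian surface whose only automorphisms fixing $0$ are $\pm1$. Choose sections $a_1,a_2,a_3\in A(R)$ through $0$ with affinely independent tangent vectors $v_1,v_2,v_3$. Let $X$ be obtained from $A_R$ by blowing up $a_1$ and then the strict transforms of the other two sections. Define $Y$ in the same way, starting with $a_2$. Both are smooth and projective, and $X_K=Y_K$.

The special fibres are obtained by blowing up $0$ and then two tangent directions. These directions are $v_2-v_1$ and $v_3-v_1$ for $X_k$, and $v_1-v_2$ and $v_3-v_2$ for $Y_k$. Hence $X_k$ and $Y_k$ are not isomorphic.

They are not equivalent in $H({\bf C})$ either. The sheaf $A$ is local, and every map from either surface to $A$ factors uniquely through its projection to $A$. So an equivalence would lie over an automorphism of the variety $A$, which defines a birational map from $X_k$ to $Y_k$. The map $Y_k\to LY_k$ is an epimorphism \cite[\S 2, Cor.~3.22]{MV}. Therefore this birational map would be regular locally in the Nisnevich topology, and hence regular. The same would hold for its inverse, a contradiction.
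\end{example}

\begin{cor}
Let $R$ be as in Theorem \ref{main} and let $X$ be a smooth affine $R$-scheme. For every $n$ there is a natural map $Vect_n(X_K)\to Vect_n(X_k)$ on isomorphism classes of vector bundles of rank $n$, which takes $V_K$ to $V_k$ for every such bundle $V$ on $X$. In particular, $V_K\cong W_K$ implies $V_k\cong W_k$.
\end{cor}
\begin{proof}
The infinite Grassmannian $Gr_n$ is good and its special fibre is $\af^1$-connected. Over any field it represents $Vect_n$ on smooth affine schemes \cite{Mo2}, \cite{AHW}. Since $X$ is affine, every bundle on $X$ comes from a morphism $X\to Gr_n$. Apply Theorem \ref{main} with $Y=Gr_n$.
\end{proof}

\end{document}
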